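# Universally Efficient Semi-Supervised U-statistics of Arbitrary Order and Degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unlabeled covariates can reduce the variance of a U-statistic. The optimal reduction is known for non-degenerate kernels, whereas existing results for degenerate kernels are limited to order two. We treat every square-integrable kernel, of any order and any degree of degeneracy. We first compute, in finite samples, the smallest variance that an unbiased semi-supervised estimator can have. We then construct an exactly unbiased estimator that attains this bound asymptotically at every distribution, uniformly over root-$n$ neighborhoods. It sorts the pooled covariates and reweights the classical U-statistic, and it needs no regression or density estimate. Finally, we prove matching local minimax lower bounds over all estimators. When the leading Hoeffding component has order at most two, the lower bound holds in an additive form that identifies the second-order constant. We show that this additive form can fail at order three.

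## 1 Introduction

In many studies responses are expensive and covariates are cheap. A small labeled sample then comes with additional unlabeled observations, and one would like to know how much these can help. Kim, Wasserman, Balakrishnan and Neykov (2024), hereafter KWBN, studied this question for parameters of the form $\psi=\mathbb E\,\ell(Y_1,\dots,Y_r)$.

Their main result concerns non-degenerate kernels. Given a consistent regression estimator, their cross-fit statistic is asymptotically Normal (their Theorem 1) and attains a local minimax lower bound (their Theorem 5). For a degenerate kernel, the oracle version of this statistic reduces to the classical U-statistic. They therefore propose a second estimator for bivariate positive semi-definite kernels. Its analysis assumes $\mathbb E\,\ell(Y,Y)<\infty$ and a conditional density estimator that is consistent in $\chi^2$ divergence uniformly over the covariate (their Theorem 6). Their second-order lower bound is for the squared mean in a Gaussian model (their Theorem 7).

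KWBN leave two problems open: adaptivity for kernels of higher order, and sharp lower bounds for general degenerate kernels. This paper addresses both, assuming only that the kernel has a finite second moment.

### 1.1 Contributions

- **Exact variance bound.** Theorem 1 gives the minimal variance $V$ of unbiased estimators, for all sample sizes and all kernels.
- **Distribution-free guarantee.** We introduce an exactly unbiased estimator $U_{\rm strat}$ and prove a finite-sample oracle inequality for it (Theorem 2). In particular, its variance is at most $1+o(1)$ times that of the classical U-statistic, uniformly over all distributions, kernels and unlabeled sample sizes.
- **Universal efficiency and adaptivity.** Our main result, Theorem 3, shows that $U_{\rm strat}$ attains $V$ at every order of degeneracy, and gives its limiting distribution.
- **Minimax lower bounds.** Theorem 4 shows that $U_{\rm strat}$ is locally minimax at every order, and minimax in regret at orders one and two. Proposition 1 shows that the regret bound does not extend to order three.

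### 1.2 Related Work

Semi-supervised mean estimation is studied by Zhang, Brown and Cai (2019) and, under the name prediction-powered inference, by Angelopoulos et al. (2023). Cannings and Fan (2022) apply control variates to U-statistics. KWBN is the closest work to ours. For non-degenerate kernels, it already yields first-order efficiency at every distribution when combined with a universally consistent regression method. In that case our additions are the finite-sample results.

Later efficiency theory, including Berrett (2024) and Xu, Witten and Shojaie (2025), is of first order. Wang et al. (2026) study weighted U-statistics with actively chosen labels. Their theory is for non-degenerate kernels, and they discuss the degenerate case as a future direction. Lee, Shekhar and Kim (2026) use unlabeled data in kernel two-sample testing. Bei and Navjeevan (2026) reduce estimation under first-order degeneracy to estimating a quadratic form of a Gaussian mean, and show that regular estimators do not exist there. We know of no earlier attainable efficiency bound for general degenerate semi-supervised U-statistics.

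Several of our tools are classical. The estimator combines post-stratification (Holt and Smith, 1979), Horvitz–Thompson weighting of U-statistics (Folsom, 1984) and statistically equivalent blocks (Tukey, 1947). Bickel, Ritov and Wellner (1991) used binning to exploit known marginals efficiently. Theorem 1 follows the projection method of Bhattacharyya (1946) and Barankin (1949). The limit law uses the argument of Rubin and Vitale (1980). The regret analysis builds on the information-inequality method of Hodges and Lehmann (1951) and on ideas from second-order minimaxity (Levit, 1980).

### 1.3 Outline

Section 2 derives the variance bound. Section 3 introduces the estimator, Section 4 proves its efficiency, and Section 5 gives the lower bounds. Section 6 discusses limitations. All proofs are in the supplementary material.

### 1.4 Notation

We write $[n]=\{1,\dots,n\}$ and $(x)_a=x(x-1)\cdots(x-a+1)$. Norms and inner products are those of $L^2(P^j)$ unless stated otherwise. On $L^2(P)$, the operator $\mathsf I$ is the identity and $\mathsf E$ is the expectation. For an operator $M$, we let $M_i$ act on the $i$th argument of a function and put $M_J=\prod_{i\in J}M_i$. For a symmetric function $h$, the notation $h[g^t]$ means $h$ integrated against $g\,dP$ in each of its last $t$ arguments. The constant $C_r$ depends only on $r$ and may change from line to line.

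## 2 Problem Setup and Motivation

Let $Z=(X,Y)\sim P$ take values in a product of standard Borel spaces. We observe independent copies $Z_1,\dots,Z_n$ of $Z$ and, independently, copies $X_{n+1},\dots,X_N$ of $X$. Here $N=n+m$ and $m\ge0$. Fix $r\le n$ and a symmetric kernel $\ell$ with $\mathbb E\,\ell^2(Y_1,\dots,Y_r)<\infty$. The target and the classical U-statistic are
$$\psi=\psi_P=\mathbb E\,\ell(Y_1,\dots,Y_r),\qquad U=\binom nr^{-1}\sum_{S\subset[n],\,|S|=r}\ell(Y_S).$$
The Hoeffding projections $h_j=(\mathsf I-\mathsf E)^{\otimes j}\otimes\mathsf E^{\otimes(r-j)}\ell$ satisfy $\operatorname{Var}(U)=\sum_{j\ge1}\binom rj^2\binom nj^{-1}\|h_j\|^2$ (Hoeffding, 1948).

We use the neighborhoods
$$\mathcal F_P(\delta)=\{Q:\ |dQ/dP-1|\le\delta\}.$$
For small $\delta$ they agree with those of KWBN up to a constant factor in $\delta$.

### 2.1 Oracle Estimation for a General Kernel

Let $\Pi=\mathbb E(\,\cdot\mid X)$. Each argument of $h_j$ splits into a residual, which needs a label, and a function of $X$, which does not. Define
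$$h_{a,c}=(\mathsf I-\Pi)^{\otimes a}\otimes(\Pi-\mathsf E)^{\otimes c}\,h_{a+c},\qquad h_{0,0}=\psi .$$
Expanding $\mathsf I=\mathsf E+(\Pi-\mathsf E)+(\mathsf I-\Pi)$ in each argument gives the orthogonal decomposition
$$\ell(Y_1,\dots,Y_r)=\sum_{I,J\subset[r],\ I\cap J=\emptyset}h_{|I|,|J|}(Z_I;X_J).\tag{1}$$
The oracle estimator averages each term over all tuples on which it can be evaluated:
$$U^\star_P=\sum_{a+c\le r}\frac{(r)_{a+c}}{(n)_a(N-a)_c}\,S_{a,c}(h_{a,c}),\qquad S_{a,c}(f)=\sum_{\substack{I\subset[n]\\|I|=a}}\ \sum_{\substack{J\subset[N]\setminus I\\|J|=c}}f(Z_I;X_J).$$
The summands are orthogonal, so its variance is
$$V(P)=\sum_{1\le a+c\le r}\frac{(r)_{a+c}^2}{a!\,c!}\,\frac{\|h_{a,c}\|^2}{(n)_a\,(N-a)_c}.\tag{2}$$

### 2.2 Exact Variance Bound

**Theorem 1.** *Let $\delta>0$. The statistic $U_P^\star$ is unbiased for $\psi_Q$ at every $Q\in\mathcal F_P(\delta)$. Every estimator $\widehat\psi$, possibly randomized, with this property and with $\mathbb E_P\widehat\psi^2<\infty$ satisfies*
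$$\operatorname{Var}_P(\widehat\psi)=V(P)+\mathbb E_P(\widehat\psi-U^\star_P)^2 .$$

For $m=0$, formula (2) is Hoeffding's variance formula. Its terms with $a+c=1$ sum to
$$\frac{r^2}{n}\,\mathbb E\operatorname{Var}(h_1\mid X)+\frac{r^2}{N}\operatorname{Var}\mathbb E(h_1\mid X),$$
which is the first-order bound of KWBN. The oracle depends on $P$, so it remains to attain $V(P)$ with a single estimator.

## 3 Procedure with Post-Stratification

Fix a measurable score $s:\mathcal X\to\mathbb R$ and an integer $b$ with $2r\le b\le n$. Put $B=\lfloor n/b\rfloor$.

1. Draw independent uniform variables $\xi_1,\dots,\xi_N$ on $[0,1]$. Sort all observations lexicographically by their *keys* $(s(X_i),\xi_i)$.
2. Call the labeled observations whose ranks within the labeled sample are $b,2b,\dots,(B-1)b$ the *anchors*. They cut the remaining observations into $B$ *strata*.
3. Let stratum $j$ contain $n_j$ labeled and $m_j$ unlabeled observations, and put $N_j=n_j+m_j$. Thus $n_j=b-1$ for $j<B$, and $b\le n_B<2b$.

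If $I\subset[N]$ has $a_j(I)$ elements in stratum $j$, put
$$\pi_I=\prod_{j=1}^B\frac{(n_j)_{a_j(I)}}{(N_j)_{a_j(I)}}.$$
Anchors in $I$ contribute a factor of one. The estimator is
$$U_{\rm strat}=\binom Nr^{-1}\sum_{S\subset[n],\,|S|=r}\frac{\ell(Y_S)}{\pi_S}.\tag{3}$$
It requires one sort beyond the computation of $U$, and it equals $U$ when $m=0$. Cutting at labeled observations guarantees at least $r$ labels in each stratum, which is what makes exact unbiasedness possible.

### 3.1 Finite-Sample Guarantee

Let $\mathcal D$ be a finite partition of the key space into intervals, and let $\Pi_{\mathcal D}$ be conditional expectation given the cell. Define $V_{\mathcal D}(P)$ by (2) with $\Pi_{\mathcal D}$ in place of $\Pi$. The partition is used only in the analysis.

**Theorem 2.** *The estimator $U_{\rm strat}$ is unbiased for every $P$. Suppose in addition that $b\ge1+16(2r+3)\log n$. Then for every $P$, $\ell$, $s$ and $m$, and every $\mathcal D$ whose cells all have probability at least $\mu>0$,*
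$$\operatorname{Var}(U_{\rm strat})\le V_{\mathcal D}(P)+C_r\left(\sqrt{\frac{\log n}{b}}+\sqrt{\frac{b}{n\mu}}\right)\operatorname{Var}(U).$$

Take the one-cell partition and $b=\lceil\sqrt n\,\rceil$. For $n$ larger than a constant depending on $r$, we obtain
$$\operatorname{Var}(U_{\rm strat})\le\{1+C_r n^{-1/4}\sqrt{\log n}\}\operatorname{Var}(U).$$
This holds for every distribution and score, however close the kernel is to degeneracy.

### 3.2 Learned Scores

Any prediction method can supply the score. The cross-fit statistic of KWBN with limiting assistant-function $f$ has asymptotic variance $\Lambda_{n,m,f}/n$, where
$$\Lambda_{n,m,f}=r^2\Big\{\tfrac nN\operatorname{Var}h_1(Y)+\tfrac mN\operatorname{Var}\big(h_1(Y)-f(X)\big)\Big\}.$$

**Corollary 1.** *Let $s=\widehat f$ be trained on independent data, with $\mathbb E\{\widehat f(X)-f(X)\}^2\to0$ and $\mathbb Ef^2(X)<\infty$. If $b/\log n\to\infty$ and $b/n\to0$, then $\limsup_n\{n\operatorname{Var}(U_{\rm strat})-\Lambda_{n,m,f}\}\le0$.*

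No rate of consistency is needed, so $o(n)$ held-out labels suffice for training.

## 4 Degenerate U-statistics and Adaptivity

We now take $s$ to be a Borel injection. One exists on every standard Borel space, and it satisfies $\sigma(s(X))=\sigma(X)$ (Kechris, 1995, Section 15). On $\mathbb R^d$ one may interleave digits.

Assume that $\ell$ is not almost surely constant, and let
$$k=\min\{j\ge1:\ h_j\ne0\}.$$
Then $\operatorname{Var}(U)\asymp n^{-k}$, and $k=1$ is the non-degenerate case. For $\rho\in[0,1]$, put
$$A_\rho=\mathsf I-\Pi+\sqrt\rho\,\Pi,\qquad \kappa_\rho=\binom rk A_\rho^{\otimes k}h_k .$$

Let $G$ be an isonormal Gaussian process on $L^2(P)$, and let $H_k$ be the monic Hermite polynomial. The Wiener–Itô integral $\mathcal I_k$ is the continuous linear map on symmetric kernels with $\mathcal I_k(e^{\otimes k})=H_k(G(e))$ for $\|e\|=1$. It satisfies $\mathbb E\,\mathcal I_k(\kappa)^2=k!\|\kappa\|^2$.

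**Theorem 3.** *Let $s$ be a Borel injection, and let $b/\log n\to\infty$ and $b/n\to0$. For every $P$ with $0<\operatorname{Var}_P(\ell)<\infty$, every sequence $m=m_n$ and every $K\ge0$, the following hold as $n\to\infty$.*

*(i) The estimator attains the variance bound:*
$$\sup_{Q\in\mathcal F_P(K/\sqrt n)}n^k\{\operatorname{Var}_Q(U_{\rm strat})-V(Q)\}=\sup_{Q\in\mathcal F_P(K/\sqrt n)}n^k\,\mathbb E_Q(U_{\rm strat}-U^\star_Q)^2\longrightarrow0 .$$

*(ii) If $h_{k,0}\neq0$ or $m=O(n)$, then*
$$\sup_{Q\in\mathcal F_P(K/\sqrt n)}\left|\frac{\mathbb E_Q(U_{\rm strat}-\psi_Q)^2}{V(Q)}-1\right|\longrightarrow0 .$$

*(iii) If $n/N\to\rho\in[0,1]$, then $n^{k/2}(U_{\rm strat}-\psi)\overset d\longrightarrow\mathcal I_k(\kappa_\rho)$ under $P$.*

The estimator does not use $k$. Near a degenerate $P$, all Hoeffding components of orders $1,\dots,k$ can contribute at the scale $n^{-k}$, so part (i) covers the transitions between degeneracy regimes.

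For $k=1$, the condition $h_{1,0}\ne0$ is the assumption $\mathbb E\operatorname{Var}(h_1\mid X)>0$ of KWBN. The limit in (iii) is then Normal with their efficient variance. For $r=2$, no definiteness, diagonal moment or density estimator is needed. Unlike their Theorem 6, the equivalence with the oracle holds in mean square.

## 5 Minimax Lower Bound

Theorem 1 concerns unbiased estimators. In the next result the infimum is over all estimators.

**Theorem 4.** *Suppose that $0<\operatorname{Var}_P(\ell)<\infty$ and $n/N\to\rho\in[0,1]$.*

*(i) For any $k$, if $h_{k,0}\ne0$ or $\rho>0$, then*
$$\lim_{K\to\infty}\liminf_{n\to\infty}\ \inf_{\widehat\psi}\sup_{Q\in\mathcal F_P(K/\sqrt n)}\frac{\mathbb E_Q(\widehat\psi-\psi_Q)^2}{V(Q)}=1 .$$

*(ii) If $k\le2$, then*
$$\lim_{K\to\infty}\liminf_{n\to\infty}\ \inf_{\widehat\psi}\sup_{Q\in\mathcal F_P(K/\sqrt n)}n^k\big\{\mathbb E_Q(\widehat\psi-\psi_Q)^2-V(Q)\big\}=0 .$$

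*Both values are attained by the estimator of Theorem 3.*

For $k=1$, part (ii) gives Theorem 5 of KWBN with two moments in place of $2+\upsilon$.

For $k=2$, the form of the bound matters. At distance $K/\sqrt n$ from $P$, the first-order part of $V(Q)$ can be of size $K^2/n^2$. A ratio bound such as (i), or Theorem 7 of KWBN, is therefore insensitive to the second-order constant as $K\to\infty$. Part (ii) does identify it: for no $\epsilon>0$ can the risk be kept below $V(Q)-\epsilon n^{-2}$ on all of these neighborhoods.

The restriction $k\le2$ cannot be removed, even without unlabeled data.

**Proposition 1.** *Let $m=0$, let $X$ be constant, let $Y$ be uniform on $\{-1,1\}$ under $P$, and let $\ell=y_1y_2y_3$, so that $k=3$. There is an estimator $\widehat\psi$ such that, for every $K$,*
$$\limsup_{n\to\infty}\sup_{Q\in\mathcal F_P(K/\sqrt n)}n^3\big\{\mathbb E_Q(\widehat\psi-\psi_Q)^2-V(Q)\big\}\le-\tfrac1{16}.$$

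## 6 Discussion

A single reweighting of the classical U-statistic is efficient at every order of degeneracy. Some questions remain.

The convergence in Theorem 3 is uniform locally, but not over all distributions. It may be slow for a generic injection in high dimensions, where a learned score is more attractive. If $h_{k,0}=0$ and $m/n\to\infty$, then $V(P)=o(n^{-k})$. In that case we show that our estimator has variance $o(n^{-k})$, but not that its ratio to $V(P)$ tends to one. We also do not construct confidence intervals, and we do not determine the minimax regret for $k\ge3$.

# Supplementary material

**Organization.** Appendix A contains five lemmas, and Appendix B proves the main results.

**Notation.** When analyzing $U_{\rm strat}$ we append $\xi$ to $X$. This changes neither $U^\star_P$ nor $V$, because $\xi$ is independent of $Z$. We also attach unobserved responses to the unlabeled covariates, so that $Z_1,\dots,Z_N$ are i.i.d. Put
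$$F=\binom Nr^{-1}\sum_{S\subset[N],\,|S|=r}\{\ell(Y_S)-\psi\}.$$

Let $F_s$ be the distribution function of $s(X)$, and define
$$R=(1-\xi)F_s(s(X)-)+\xi F_s(s(X)).$$
This is a non-decreasing function of the key. It is uniform on $[0,1]$, and $s(X)=F_s^{-1}(R)$ almost surely (Rüschendorf, 2009). Hence sorting by keys almost surely agrees with sorting by $R$.

We write $\mathcal D_D$ for the partition obtained by cutting $R$ into $D$ intervals of equal length. We write $\mathcal C=\{\mathcal C_1,\dots,\mathcal C_B\}$ for the partition of the key space by the anchors.

## A Technical Lemmas

**Lemma 1.** *Suppose that $\tau=\{16(2r+3)\log n/(b-1)\}^{1/2}\le1$. Let*
$$\Omega_0=\{P(\mathcal C_j)\le(1+\tau)n_j/n\ \text{ for all }j\},\qquad \Omega=\Omega_0\cap\{N_j\le(1+2\tau)n_jN/n\ \text{ for all }j\}.$$
*Then $\mathbb P(\Omega^c\mid Z_S)\le5n^{-2r-2}$ for every $S\subset[n]$ with $|S|=r$.*

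*Proof.* Work on the scale of $R$ and put $\lambda=(1+\tau)n_j/n$. If $P(\mathcal C_j)>\lambda$, then some interval $(x,x+\lambda)\subset[0,1]$ contains at most $n_j$ labeled points, where $x$ is zero or a labeled point.

Given that point and $Z_S$, the count in this interval stochastically dominates a $\mathrm{Binomial}(n-r-1,\lambda)$ variable. Since $\tau n_j\ge\tau^2(b-1)\ge2(r+1)$, the mean of this variable lies between $n_j+\tau n_j/2$ and $2n_j$. By Chernoff's bound, the probability is at most $e^{-\tau^2n_j/16}\le n^{-2r-3}$. There are $n+1$ choices of $x$ and at most two values of $n_j$.

Next condition on a labeled sample in $\Omega_0$, and put $\nu_j=n_jN/n$. Then $m_j$ is binomial with mean at most $(1+\tau)n_jm/n\le2\nu_j$. By Bernstein's inequality, it exceeds its mean by more than $\tau\nu_j$ with probability at most $e^{-\tau^2\nu_j/5}\le n^{-2r-3}$. Otherwise $N_j\le(1+2\tau)\nu_j$.

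A union bound gives $(3n+2)n^{-2r-3}\le5n^{-2r-2}$. ∎

**Lemma 2.** *Let $\mathcal C$ and $\mathcal D$ be finite partitions into intervals. Suppose the cells of $\mathcal C$ have probability at most $\alpha$, and those of $\mathcal D$ at least $\mu$. Put $\eta=\min\{1,2\sqrt{2\alpha/\mu}\}$. Then, as quadratic forms, for $0\le t\le r$,*
$$(\mathsf I-\Pi_{\mathcal C})^{\otimes t}\le(\mathsf I-\Pi_{\mathcal D})^{\otimes t}+\{(1+\eta)^r-1\}(\mathsf I-\mathsf E)^{\otimes t}.$$

*Proof.* Let $f$ be centered and put $g=\Pi_{\mathcal D}f$. The function $g-\Pi_{\mathcal C}g$ vanishes on each cell of $\mathcal C$ that lies within a cell of $\mathcal D$. Each cell of $\mathcal D$ meets at most two other cells of $\mathcal C$. Hence $\|g-\Pi_{\mathcal C}g\|^2\le(2\alpha/\mu)\|g\|^2$, and
$$\|\Pi_{\mathcal C}f\|^2\ge2\langle f,\Pi_{\mathcal C}g\rangle-\|\Pi_{\mathcal C}g\|^2\ge\|g\|^2-2\sqrt{2\alpha/\mu}\,\|f\|^2 .$$
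Together with $\mathsf I-\Pi_{\mathcal C}\le\mathsf I-\mathsf E$, this gives $\mathsf I-\Pi_{\mathcal C}\le(\mathsf I-\Pi_{\mathcal D})+\eta(\mathsf I-\mathsf E)$.

Tensor powers preserve the order of positive semi-definite operators. Expand the $t$th power, and use $\mathsf I-\Pi_{\mathcal D}\le\mathsf I-\mathsf E$ in every term containing $\eta$. ∎

**Lemma 3.** *For any finite partition $\mathcal D$,*
$$\sum_{J\subset[N]\setminus[n]}(N/n)^{|J|}\,\mathbb E\{(\mathsf I-\Pi_{\mathcal D})_JF\}^2\le V_{\mathcal D}(P)\le\operatorname{Var}(U),\tag{4}$$
$$|V_{\mathcal D}(P)-V(P)|\le C_r\sum_{j=1}^rn^{-j}\,\|(\Pi-\Pi_{\mathcal D})_1h_j\|^2 .\tag{5}$$

*Proof.* Let $h^{\mathcal D}_{a,c}$ be defined with $\Pi_{\mathcal D}$ in place of $\Pi$. By (1), $F$ is the orthogonal sum of the terms
$$\frac{(r)_{a+c}}{(N)_{a+c}}\,h^{\mathcal D}_{a,c}(Z_I;X_{I'})$$
over disjoint $I,I'\subset[N]$ of sizes $a,c$ with $1\le a+c\le r$. Let $f_a$ be the total squared norm of the terms with $|I|=a$. Counting the terms shows that $V_{\mathcal D}=\sum_af_a(N)_a/(n)_a$.

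The operator $(\mathsf I-\Pi_{\mathcal D})_J$ retains exactly the terms with $I\supset J$. For $|J|=t$, their squared norm is $\sum_af_a(a)_t/(N)_t$. The left side of (4) therefore equals
$$\sum_af_a\sum_{t}\binom at\Big(\frac Nn\Big)^t\frac{(m)_t}{(N)_t}\le\sum_af_a\Big(1+\frac mn\Big)^a\le\sum_af_a\frac{(N)_a}{(n)_a}=V_{\mathcal D}.$$
The second inequality in (4) follows from $(n)_a(N-a)_c\ge(n)_{a+c}$ and $\sum_{a+c=j}\binom ja\|h^{\mathcal D}_{a,c}\|^2=\|h_j\|^2$.

For (5), let $j=a+c$ and note that $\|h_{a,c}\|^2=\langle h_j,(\mathsf I-\Pi)^{\otimes a}\otimes\Pi^{\otimes c}h_j\rangle$. Replace $\Pi$ by $\Pi_{\mathcal D}$ one argument at a time. Each replacement changes this quantity by $\pm\langle h_j,M(\Pi-\Pi_{\mathcal D})_ih_j\rangle$, where $M$ is an orthogonal projection acting on the other arguments. Since $\Pi-\Pi_{\mathcal D}$ is itself an orthogonal projection, the change is at most $\|(\Pi-\Pi_{\mathcal D})_1h_j\|^2$. The coefficient in (2) is at most $C_rn^{-j}$. ∎

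**Lemma 4.** *For $Q\in\mathcal F_P(K/\sqrt n)$, put $g=\sqrt n\,(dQ/dP-1)$, and let $h_j^Q$ be the Hoeffding projections under $Q$. Uniformly in $Q$ and $m$,*
$$n^{k/2}(\psi_Q-\psi_P)=\tbinom rk h_k[g^k]+O(n^{-1/2}),\tag{6}$$
$$\big\|n^{(k-j)/2}h_j^Q-\tbinom{r-j}{k-j}h_k[g^{k-j}]\big\|=O(n^{-1/2})\qquad(1\le j\le k),\tag{7}$$
$$n^kV(Q)=\binom rk^2\sum_{j=1}^kj!\binom kj^2\big\|A_{n/N}^{\otimes j}\,h_k[g^{k-j}]\big\|^2+O(n^{-1/2}).\tag{8}$$
*Moreover, $\|h_j^Q\|=O(1)$ for all $j$, and $n^k\operatorname{Var}_Q(U)=O(1)$.*

*Proof.* Put $q=dQ/dP$ and $\delta=K/\sqrt n$. Let $\Pi'$ be conditional expectation under $P$ given any $\sigma$-field. The corresponding operator under $Q$ is $f\mapsto\Pi'(fq)/\Pi'q$. Its difference from $\Pi'$ is $f\mapsto\Pi'\{f(q-\Pi'q)\}/\Pi'q$, which has norm at most $2\delta/(1-\delta)$. Also, the norms of $L^2(Q^j)$ and $L^2(P^j)$ agree up to a factor $1+O(\delta)$.

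Write $\ell-\psi_P=\sum_{I\subset[r],\,|I|\ge k}h_{|I|}(Y_I)$ and apply $(\mathsf I-\mathsf E^Q)^{\otimes j}\otimes(\mathsf E^Q)^{\otimes(r-j)}$. Terms with $I\not\supset[j]$ vanish. Each $h_i$ is centered under $P$ in every argument, so the result is
$$\sum_{i=\max(j,k)}^r\binom{r-j}{i-j}n^{-(i-j)/2}(\mathsf I-\mathsf E^Q)^{\otimes j}h_i[g^{i-j}].$$
This equals $h_j^Q$ for $j\ge1$, and $\psi_Q-\psi_P$ for $j=0$. Since $\|h_i[g^{i-j}]\|\le K^{i-j}\|h_i\|$, we obtain (6), (7) and the last two assertions.

For $a+c=j$, the coefficient in (2) equals
$$\{1+O(n^{-1})\}\,n^{-j}j!\binom rj^2\binom ja\Big(\frac nN\Big)^c.$$
Summing over $a$, and using (7) and $\binom rj\binom{r-j}{k-j}=\binom rk\binom kj$, gives (8). ∎

**Lemma 5.** *For every $\epsilon>0$, there is a compactly supported prior $\nu$ on $\mathbb R$ such that the Bayes risk for estimating $t^2$ from one $N(t,1)$ observation is at least $\int(4t^2+2)\,d\nu-\epsilon$.*

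*Proof.* Under a compactly supported prior the Bayes estimator is bounded, so its bias $\beta(t)$ is smooth. Bessel's inequality for the Hermite polynomials of degrees $0,1,2$ bounds its risk at $t$ below by
$$\beta^2+(2t+\beta')^2+\tfrac12(2+\beta'')^2\ \ge\ 4t^2+2+\beta^2+4t\beta'+2\beta''.$$

Let $\phi_0$ be the density proportional to $(x-1)^4(2-x)^4$ on $[1,2]$. Put $\phi(x)=\phi_0(x/L)/L$, and let $\nu$ have density $\nu(t)=\phi(\log t)/t$. Both $\nu$ and $\nu'$ vanish at the ends of the support. With $w=2(t\nu)'-\nu''$, integration by parts gives
$$\int(\beta^2+4t\beta'+2\beta'')\nu\,dt=\int(\beta^2\nu-2\beta w)\,dt\ge-\int\frac{w^2}{\nu}\,dt.$$
Substituting $t=e^x$,
$$\int\frac{w^2}\nu\,dt=\int_L^{2L}\frac{\{2\phi'-e^{-2x}(\phi''-3\phi'+2\phi)\}^2}{\phi}\,dx=O(L^{-2}+e^{-4L}),$$
because $\phi_0'^2/\phi_0$ and $\phi_0''^2/\phi_0$ are bounded. Take $L$ large. ∎

## B Proofs of Main Results

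### B.1 Proof of Theorem 1

Under $Q$, all summands of $S_{a,c}(h_{a,c})$ have the same expectation, and there are $(n)_a(N-a)_c/(a!c!)$ of them. In (1) there are $(r)_{a+c}/(a!c!)$ terms of this type. Hence $\mathbb E_QU^\star_P=\psi_Q$.

Put $d=\widehat\psi-U_P^\star$. Take bounded functions $u(z)$ and $v(x)$ with $\Pi u=0$ and $\mathsf Ev=0$. For small $t_1,t_2$, the law $Q$ with density $1+t_1u+t_2v$ lies in $\mathcal F_P(\delta)$. The likelihood ratio of the data is
$$\prod_{i\le n}\{1+t_1u(Z_i)+t_2v(X_i)\}\prod_{i>n}\{1+t_2v(X_i)\}=\sum_{a,c}t_1^at_2^c\,S_{a,c}(u^{\otimes a}\otimes v^{\otimes c}).$$
Since $\mathbb E_Qd=0$ for all small $t_1,t_2$, the variable $d$ is orthogonal under $P$ to every coefficient of this polynomial.

Consider the space of functions in $\operatorname{ran}(\mathsf I-\Pi)^{\otimes a}\otimes\operatorname{ran}(\Pi-\mathsf E)^{\otimes c}$ that are symmetric within each of the two groups of arguments. By polarization and truncation, the functions $u^{\otimes a}\otimes v^{\otimes c}$ span a dense subspace of it. The map $S_{a,c}$ is a multiple of an isometry on this space, and the space contains $h_{a,c}$. Therefore $\mathbb E_P(d\,U_P^\star)=0$. Together with $\mathbb E_Pd=0$, this proves the identity. ∎

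### B.2 Proof of Theorem 2

**Step 1: Conditional independence.** Let $\mathcal G$ be generated by the indices and values of the anchors, and by the stratum of every other index. Once the anchors are fixed, a given allocation to strata occurs exactly when each remaining key falls in its assigned interval. This is a product event. Hence, given $\mathcal G$, the non-anchor observations are independent, and those in stratum $j$ have law $P(\cdot\mid\mathcal C_j)$.

Let $F=\sum_IF_I$ be the Hoeffding decomposition conditional on $\mathcal G$. Here $I$ ranges over sets of at most $r$ non-anchor indices, and $F_\emptyset=\mathbb E(F\mid\mathcal G)$.

**Step 2: Representation and unbiasedness.** In this step, regard each anchor as an extra stratum with $n_j=N_j=1$. Fix $I\subset[n]$ with stratum counts $a_j$. Consider the $r$-sets $S\supset I$ for which $S\setminus I$ has counts $t_j$.

There are $\prod_j\binom{N_j-a_j}{t_j}$ such sets in $[N]$, and $\prod_j\binom{n_j-a_j}{t_j}$ in $[n]$. The second number is positive whenever the first is, because $n_j\ge r$ or $n_j=N_j$. The ratio of the first to the second is $\pi_I/\pi_S$.

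Taking $I=\emptyset$ shows that the weights in (3) sum to one. Moreover, the conditional Hoeffding component of $\ell(Y_S)-\psi$ indexed by $I$ is the same for all these sets $S$. Summing over $(t_j)$ gives
$$U_{\rm strat}-\psi=\sum_{I\subset[n]}F_I/\pi_I .$$
In particular, $\mathbb E(U_{\rm strat}-\psi\mid\mathcal G)=\mathbb E(F\mid\mathcal G)$, so $U_{\rm strat}$ is unbiased.

The quantity $\mathbb E(F_I^2\mid\mathcal G)$ depends only on the counts of $I$. Among the sets with given counts, a fraction $\pi_I$ lies in $[n]$. By orthogonality,
$$\mathbb E\{(U_{\rm strat}-\psi)^2\mid\mathcal G\}=\sum_{I\subset[N]}\mathbb E(F_I^2\mid\mathcal G)/\pi_I.\tag{9}$$

**Step 3: Transfer to unlabeled indices.** Put $W=\max_{j\le B}N_j/(n_j-r+1)$. For $a\le r$, Vandermonde's identity gives
$$\frac{(N_j)_a}{(n_j)_a}=\sum_{t=0}^a\binom at\frac{(m_j)_t}{(n_j-a+t)_t}\le\sum_{t=0}^a\binom atW^t\frac{(m_j)_t}{(N_j)_t}.$$
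Multiplying over strata, we obtain
$$\frac1{\pi_I}\le\sum_{J\subset I}W^{|J|}q_J,\qquad q_J=\prod_j\frac{(m_j)_{a_j(J)}}{(N_j)_{a_j(J)}}.$$
Here $q_J$ is the fraction of sets with the same counts as $J$ that are entirely unlabeled.

By orthogonality,
$$\sum_{I\supset J}\mathbb E(F_I^2\mid\mathcal G)=\mathbb E\big[\{(\mathsf I-\Pi_{\mathcal C})_JF\}^2\mid\mathcal G\big],$$
and this depends only on the counts of $J$. Inserting these facts into (9) yields
$$\mathbb E\{(U_{\rm strat}-\psi)^2\mid\mathcal G\}\le\sum_{\substack{J\subset[N]\setminus[n]\\|J|\le r}}W^{|J|}\,\mathbb E\big[\{(\mathsf I-\Pi_{\mathcal C})_JF\}^2\mid\mathcal G\big].\tag{10}$$
Only unlabeled sets $J$ now appear. For these, $Z_J$ is independent of the random partition $\mathcal C$.

**Step 4: The event $\Omega$.** The event $\Omega$ of Lemma 1 belongs to $\mathcal G$. On it,
$$W\le(1+\epsilon)N/n,\qquad 1+\epsilon=(1+2\tau)(1+2r/b).$$
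The larger event $\Omega_0$ depends only on the labeled sample. On it, the cells of $\mathcal C$ have probability at most $\alpha=4b/n$.

Multiply (10) by $\mathbf 1_\Omega$ and take expectations. On the right, bound $W$ as above and replace $\mathbf 1_\Omega$ by $\mathbf 1_{\Omega_0}$. For each $J$, condition on all observations outside $J$. This fixes $\mathcal C$ and $\Omega_0$ and leaves $Z_J$ with law $P^{|J|}$, so Lemma 2 applies to $F$ as a function of $Z_J$.

Now apply (4), once to $\mathcal D$ and once to the one-cell partition. This gives
$$\mathbb E\{(U_{\rm strat}-\psi)^2\mathbf 1_\Omega\}\le(1+\epsilon)^r\big[V_{\mathcal D}+\{(1+\eta)^r-1\}\operatorname{Var}(U)\big],\tag{11}$$
where $\eta=\min\{1,2\sqrt{8b/(n\mu)}\}$.

**Step 5: The event $\Omega^c$.** Since $U_{\rm strat}$ is a convex combination of the values $\ell(Y_S)$, we have $(U_{\rm strat}-\psi)^2\le\sum_S\{\ell(Y_S)-\psi\}^2$. Also,
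$$\operatorname{Var}(\ell)=\sum_{j\ge1}\tbinom rj\|h_j\|^2\le n^r\operatorname{Var}(U).$$
Lemma 1 therefore gives
$$\mathbb E\{(U_{\rm strat}-\psi)^2\mathbf 1_{\Omega^c}\}\le n^r\cdot5n^{-2r-2}\operatorname{Var}(\ell)\le5n^{-2}\operatorname{Var}(U).$$
Add this to (11). The theorem follows from $V_{\mathcal D}\le\operatorname{Var}(U)$, $\epsilon\le5$ and $\epsilon\le C_r\sqrt{\log n/b}$. ∎

### B.3 Proof of Corollary 1

Condition on $\widehat f$. The estimator remains unbiased, and Theorem 2 applies with $\mathcal D=\mathcal D_D$. By (2),
$$nV_{\mathcal D}=r^2\Big\{\tfrac nN\|h_1\|^2+\tfrac mN\|h_1-\Pi_{\mathcal D}h_1\|^2\Big\}+O(n^{-1}).$$
Moreover, $\|h_1-\Pi_{\mathcal D}h_1\|\le\{\operatorname{Var}(h_1-f)\}^{1/2}+\|f-\Pi_{\mathcal D}f\|$.

Let a superscript $M$ denote clipping to $[-M,M]$. The function $\widehat f^M$ is monotone in the key, so its oscillations over the cells sum to at most $2M$. Hence
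$$\|f-\Pi_{\mathcal D}f\|\le\|f-f^M\|+\|f-\widehat f\|+2M/\sqrt D .$$
Average over $\widehat f$. Then let $n$, $D$ and $M$ tend to infinity, in that order. ∎

### B.4 Proof of Theorem 3

**Part (i).** The equality is Theorem 1 applied at $Q$.

Fix $D$, and let $\mathcal D=\mathcal D_D$ be constructed under $P$. For large $n$, its cells have $Q$-probability at least $1/(2D)$. Apply Theorem 2 and (5) under $Q$. Since $n^k\operatorname{Var}_Q(U)=O(1)$, we have, uniformly in $Q$,
$$n^k\{\operatorname{Var}_Q(U_{\rm strat})-V(Q)\}\le o(1)+C_r\sum_{j=1}^rn^{k-j}\big\|(\Pi^Q-\Pi^Q_{\mathcal D})_1h_j^Q\big\|^2_{L^2(Q^j)}.$$

The terms with $j>k$ are $O(1/n)$. For $j\le k$, use (7) and the operator bound in the proof of Lemma 4. The $j$th term is then at most
$$C_r\big\|(\Pi-\Pi_{\mathcal D})_1h_k[g^{k-j}]\big\|^2+o(1)\le C_rK^{2(k-j)}\|(\Pi-\Pi_{\mathcal D})_1h_k\|^2+o(1).$$

It remains to show that $\|(\Pi-\Pi_{\mathcal D_D})_1h_k\|\to0$ as $D\to\infty$. Since $s$ is injective, $\sigma(X)\subset\sigma(R)\subset\sigma(X,\xi)$ up to null sets, where $X$ is the original covariate. Hence $\mathbb E\{f(Y)\mid R\}=\Pi f$ for square-integrable $f(Y)$.

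Averages over the intervals of $\mathcal D_D$ converge in $L^2[0,1]$, so $\Pi_{\mathcal D_D}f\to\Pi f$. The operators involved are contractions, and products of functions of $Y$ span a dense subspace. The convergence therefore extends to the first argument of $h_k$.

**Part (ii).** The term $j=k$ in (8) does not depend on $g$ and equals $k!\|\kappa_{n/N}\|^2$. Furthermore,
$$\|\kappa_{\rho}\|^2=\binom rk^2\sum_{a+c=k}\binom ka\rho^c\|h_{a,c}\|^2.\tag{12}$$
Under either hypothesis, $n^kV(Q)$ is thus bounded away from zero uniformly in $Q$. Part (i) and unbiasedness give the claim.

**Part (iii).** By part (i), we may replace $U_{\rm strat}$ by $U^\star_P$. Its terms with $a+c>k$ have variance $O(n^{-k-1})$. The terms with $a+c=k$, multiplied by $n^{k/2}$, are linear in $h_k$ and have $L^2$ norm at most $C_r\|h_k\|$. The same is true of the claimed limit. By density, it suffices to prove joint convergence for finitely many kernels $h_k=g^{\otimes k}$, with $g$ bounded and centered.

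For such a kernel, put $u=(\mathsf I-\Pi)g$, $v=\Pi g$ and
$$\zeta_i=\mathbf 1(i\le n)\,u(Z_i)/\sqrt n+\sqrt n\,v(X_i)/N.$$
The scaled terms with $a+c=k$ sum to $(r)_k\sum_{|S|=k}\prod_{i\in S}\zeta_i+o_P(1)$.

We have $\max_i|\zeta_i|=O(n^{-1/2})$ and $\sum_i\mathbb E\zeta_i^2\to\|A_\rho g\|^2$. Therefore, jointly over the finitely many $g$,
$$\sum_i\zeta_i\overset d\to G(A_\rho g),\qquad\sum_i\zeta_i^2\overset p\to\|A_\rho g\|^2,\qquad\sum_i|\zeta_i|^t\overset p\to0\quad(t\ge3).$$
By Newton's identities, $\sum_{|S|=k}\prod_{i\in S}\zeta_i$ is a fixed polynomial in the power sums. Its limit is the coefficient of $x^k$ in $\exp\{xG(A_\rho g)-x^2\|A_\rho g\|^2/2\}$, namely $\mathcal I_k((A_\rho g)^{\otimes k})/k!$. Since $(r)_k/k!=\binom rk$, the proof is complete. ∎

### B.5 Proof of Theorem 4

The upper bounds follow from Theorem 3, and the limits in $K$ exist by monotonicity. For the lower bounds, write $\kappa=\kappa_\rho$. For centered $\theta\in L^2(P)$, define
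$$p(\theta)=\kappa[\theta^k],\qquad \mathsf v(\theta)=\sum_{j=1}^kj!\binom kj^2\|\kappa[\theta^{k-j}]\|^2.$$

**Reduction to a Gaussian problem.** Let $e_1,\dots,e_d$ be centered and orthonormal, and put $\theta_t=\sum_it_ie_i$. Let $\nu$ be a compactly supported prior on $\mathbb R^d$. Denote by $\mathcal B(\nu)$ the Bayes risk for estimating $p(\theta_t)$ from one $N(t,I_d)$ observation. We claim that, for $\lambda\in[0,1]$,
$$\lim_{K\to\infty}\liminf_{n\to\infty}\inf_{\widehat\psi}\sup_{Q\in\mathcal F_P(K/\sqrt n)}n^k\{\mathbb E_Q(\widehat\psi-\psi_Q)^2-\lambda V(Q)\}\ge\mathcal B(\nu)-\lambda\int\mathsf v(\theta_t)\,d\nu.\tag{13}$$

The right side is continuous in $(e_1,\dots,e_d)$. Indeed, $\mathcal B(\nu)^{1/2}$ is Lipschitz in the estimand with respect to the supremum norm on the support of $\nu$. By truncation, centering and Gram–Schmidt orthogonalization, we may therefore assume that the $e_i$ are bounded.

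Let $Q_{n,t}$ have density
$$1+n^{-1/2}A_{n/N}\theta_t=1+(\mathsf I-\Pi)\theta_t/\sqrt n+\Pi\theta_t/\sqrt N .$$
For some fixed $K$, these laws lie in $\mathcal F_P(K/\sqrt n)$ for all $t$ in the support of $\nu$. By (6) and (8), uniformly on that support,
$$p_n(t):=n^{k/2}(\psi_{Q_{n,t}}-\psi_P)\to p(\theta_t),\qquad n^kV(Q_{n,t})\to\mathsf v(\theta_t).$$

The covariate has density $1+\Pi\theta_t/\sqrt N$ under $Q_{n,t}$. A Taylor expansion shows that the likelihood ratio $L_n(t)$ of the data satisfies
$$\log L_n(t)=t^\top\Delta_n-|t|^2/2+o_P(1)$$
uniformly on the support, where
$$\Delta_{n,j}=\frac1{\sqrt n}\sum_{i\le n}(\mathsf I-\Pi)e_j(Z_i)+\frac1{\sqrt N}\sum_{i\le N}\Pi e_j(X_i).$$
The vector $\Delta_n$ has identity covariance and uniformly vanishing summands, so $\Delta_n\overset d\to N(0,I_d)$.

For any estimator, $n^k$ times the Bayes risk is at least
$$\mathbb E_P\inf_{y\in\mathbb R}\int\{y-p_n(t)\}^2L_n(t)\,d\nu(t).$$
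The random variable inside the expectation is a non-negative continuous functional of $(p_n,L_n)$. By continuous mapping and Fatou's lemma, the lower limit of the expectation is at least $\mathcal B(\nu)$. Bounding the supremum below by the $\nu$-average proves (13).

**Part (i).** By (12), $\kappa\ne0$. By polarization, there is a centered $\theta_0$ with $\gamma:=k\,\kappa[\theta_0^{k-1}]\ne0$. Put $e_1=\gamma/\|\gamma\|$. If necessary, add $e_2$ so that $\theta_0\in\operatorname{span}(e_1,e_2)$.

Let $\nu$ be the law of the coordinates of $L\theta_0+xe_1$, where $x$ has density $M^{-1}\cos^2\{\pi x/(2M)\}$ on $[-M,M]$. Only the first Gaussian coordinate carries information about $x$. For a smooth estimand $\varphi(x)$, the van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by $(\int\varphi'\,d\nu)^2/(1+\pi^2/M^2)$.

For fixed $M$ and $L\to\infty$, uniformly in $|x|\le M$,
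$$\partial_xp(L\theta_0+xe_1)=L^{k-1}\{\|\gamma\|+o(1)\},\qquad\mathsf v(L\theta_0+xe_1)=L^{2k-2}\{\|\gamma\|^2+o(1)\}.$$
Given $\lambda<1$, choose $M$ and then $L$ so that the right side of (13) is positive. Then, for large $K$ and $n$, every estimator has risk exceeding $\lambda V(Q)$ at some $Q$ in the neighborhood. Let $\lambda\uparrow1$.

**Part (ii).** Take $\lambda=1$ in (13). If $\kappa=0$, then $\mathsf v=0$ and the right side is zero.

Suppose that $k=1$ and $\kappa\neq0$. Then $\mathsf v\equiv\|\kappa\|^2$, and the prior above gives $\mathcal B(\nu)\ge\|\kappa\|^2/(1+\pi^2/M^2)$. Let $M\to\infty$.

Suppose that $k=2$ and $\kappa\neq0$. Then $\kappa$ is a symmetric Hilbert–Schmidt kernel, so $\kappa=\sum_i\lambda_i\,e_i\otimes e_i$ with centered orthonormal $e_i$ and real $\lambda_i$. On the span of the first $d$ eigenfunctions,
$$p(\theta_t)=\sum_{i\le d}\lambda_it_i^2,\qquad\mathsf v(\theta_t)=\sum_{i\le d}\lambda_i^2(4t_i^2+2)+2\sum_{i>d}\lambda_i^2.$$
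Give the $t_i$ independent priors from Lemma 5. The posterior is a product measure, so posterior variances add. The right side of (13) is therefore at least
$$-\epsilon\|\kappa\|^2-2\sum_{i>d}\lambda_i^2.$$
Let $\epsilon\to0$, and let $d$ increase to the rank of $\kappa$. ∎

### B.6 Proof of Proposition 1

Put $T_n=\sqrt n\,\overline Y$ and $f(z)=-z+\frac{\sqrt e}2\sin z$. Define
$$\widehat\psi=U+\tfrac18n^{-3/2}f(T_n).$$
Since $m=0$, we have $V(Q)=\operatorname{Var}_Q(U)$. Since $Y_i^2=1$,
$$n^{3/2}U=\frac{n^3}{(n)_3}\{T_n^3-(3-2/n)T_n\}.$$

It suffices to consider sequences $Q_n$ with $\sqrt n\,\mathbb E_{Q_n}Y\to\theta\in[-K,K]$. Along such a sequence, $T_n$ converges in distribution to $T\sim N(\theta,1)$, and all its moments are bounded. Hence
$$n^3\{\mathbb E_{Q_n}(\widehat\psi-\psi_{Q_n})^2-V(Q_n)\}\to\tfrac1{64}\mathbb Ef^2(T)+\tfrac14\mathbb E[f(T)\{H_3(T)-\theta^3\}].$$

Put $\beta(\theta)=\mathbb Ef(T)=-\theta+\frac12\sin\theta$ and $\varepsilon=T-\theta$. We use the identities
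$$H_3(T)-\theta^3=3\theta^2\varepsilon+3\theta H_2(\varepsilon)+H_3(\varepsilon),\qquad\mathbb E\{f(T)H_j(\varepsilon)\}=\beta^{(j)}(\theta).$$
They give
$$\mathbb E[f(T)\{H_3(T)-\theta^3\}]=3\theta^2\beta'+3\theta\beta''+\beta'''\le-\tfrac32(\theta^2+\theta\sin\theta)-\tfrac12\cos\theta .$$

We have $\theta\sin\theta\ge-\theta^2/\pi\ge-\theta^2/3$ and $\cos\theta\ge1-\theta^2/2$. So the right side is at most $-(1+\theta^2)/2$. Finally,
$$\mathbb Ef^2(T)\le2(1+\theta^2)+e/2\le4(1+\theta^2).$$
The limit is therefore at most $(\tfrac1{16}-\tfrac18)(1+\theta^2)\le-\tfrac1{16}$. ∎
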